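\documentclass[aps,groupedaddress,floatfix]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}

\title{One dimensional directed polymer ``memory model'':\\ retrieval law and storage capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Dotsenko's memory model, an elastic string attracted to a quenched Brownian trajectory. The mean square distance between the two is determined rigorously, up to absolute constant factors, for every temperature and every strength and range of the attraction. The known Gaussian formula is proved to be asymptotically exact, while the replica formula for short range attraction is shown to fail at low temperature. We also find the storage capacity exponents. For a string of length $t$ with an arbitrarily weak cue, $t^{\alpha}$ additional trajectories leave the retrieval error unchanged if $\alpha<1/4$ and make it diverge if $\alpha>1/4$. Local retrieval survives for $\alpha<1/2$ and is lost for $\alpha>1/2$.
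\end{abstract}

\maketitle

\section{Introduction}

A directed polymer attracted to a frozen random line can be regarded as a memory which stores that line. In the model of Ref.~\cite{Dots}, a string $\phi(\tau)$ with $\phi(0)=\phi(t)=0$ is kept at temperature $T=1/\beta$ and has the energy
\begin{equation}
\label{H}
H=\int_0^t d\tau\,\Bigl\{\frac12\dot\phi^{2}-V(\phi-\varphi)\Bigr\},
\qquad
V(z)=\frac{u}{\epsilon\sqrt{2\pi}}\,e^{-z^2/2\epsilon^2}.
\end{equation}
The stored trajectory $\varphi$ is a quenched Brownian bridge with the same ends and with variance $D=1/\gamma$ per unit time. Put $z=\phi-\varphi$. The quality of retrieval is measured by
\begin{equation}
\label{q}
q_t=\frac1t\int_0^t d\tau\,\overline{\langle z^2(\tau)\rangle},
\qquad q=\lim_{t\to\infty}q_t,\qquad m=\frac1{1+q},
\end{equation}
where the brackets denote the thermal average and the bar the disorder average. More generally, let $\rho_t$ be the distribution of $z(\tau)$ averaged in the same way, so that $q_t=\int z^2d\rho_t$. We use the abbreviations
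\begin{equation}
\theta=T+D,\qquad \vartheta=T+\frac D2,\qquad
\lambda=\frac{u}{\epsilon^3\sqrt{2\pi}},\qquad q_G=\frac{\vartheta}{2\sqrt\lambda}.
\end{equation}
Two limits were treated in Ref.~\cite{Dots} by the replica method. Replacing $V$ by a parabola gave $q=q_G$. Replacing it by a $\delta$-function gave the estimate
\begin{equation}
\label{old}
q\sim T^2\theta^2/u^2\qquad (u\epsilon\ll T\theta).
\end{equation}
The storage of several trajectories was left open, because independent trajectories intersect.

The first goal of this paper is to treat the potential (\ref{H}) itself. We prove that for all $T,\gamma,u,\epsilon>0$ the distribution $\rho_t$ has a limit $\rho$, the limit $q$ exists, and
\begin{equation}
\label{main}
c\,\ell^2\le q\le C\,\ell^2,\qquad
\ell^2=\frac{\theta^4}{u^2}+\theta\sqrt{\frac{\epsilon^3}{u}},
\end{equation}
where $c$ and $C$ are positive {\it absolute} constants. Thus eq.~(\ref{old}) is too small by a factor of order $(\theta/T)^2$, which is unbounded at low temperature. We also obtain the exact asymptotics at strong coupling, eq.~(\ref{gauss}), and at high temperature, eq.~(\ref{highT}).

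The second goal is to store many trajectories. Let $\varphi_0,\dots,\varphi_p$ be independent copies of $\varphi$, where $p\ge1$ and $p=t^{\alpha+o(1)}$. Replace $V(\phi-\varphi)$ in eq.~(\ref{H}) by
\begin{equation}
\label{many}
W(\tau,\phi)=(1+h)\,V(\phi-\varphi_0)+\sum_{\nu=1}^pV(\phi-\varphi_\nu),
\end{equation}
and define $q_t$ and $\rho_t$ with $z=\phi-\varphi_0$. The cue $h>0$ selects the trajectory to be retrieved. Some cue is necessary: for $h=0$, symmetry and the inequality $(\phi-\varphi_0)^2+(\phi-\varphi_1)^2\ge\frac12(\varphi_0-\varphi_1)^2$ give $q_t\ge Dt/12$. Let $q^{(h)}$ and $\rho^{(h)}$ be the one-trajectory limits at coupling $(1+h)u$. We prove that for all fixed $T,\gamma,u,\epsilon$ and every fixed $h>0$,
\begin{align}
\label{cap1}
q_t&\to q^{(h)}\quad(\alpha<1/4), & q_t&=t^{\min(4\alpha-1,\,1)+o(1)}\quad(\alpha>1/4),\\
\label{cap2}
\rho_t&\to\rho^{(h)}\quad(\alpha<1/2), & \rho_t([-r,r])&\to0\ \text{ for every } r\quad(\alpha>1/2).
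\end{align}

The lattice analogue of eq.~(\ref{H}) is the random walk pinning model \cite{BS}, which has been studied mainly through its free energy and critical point. Berger and Lacoin \cite{BL} observed that the free energy of its Brownian version with contact attraction is proportional to $u^2$, with an undetermined dependence on the ratio of the two diffusivities. The harmonic problem at $T=0$ was solved by Kabluchko and Lifshits \cite{KL}. Finitely many attracting random walks were considered at the annealed level in Ref.~\cite{CGM}, and a related tracking problem with bulk noise in Ref.~\cite{MN}. To our knowledge eqs.~(\ref{main}), (\ref{cap1}) and (\ref{cap2}) are new.

Section II proves the upper bound in eq.~(\ref{main}) and the existence of the limits. The lower bound is obtained in Section III (Gaussian regime) and Section IV (short range regime). Section V deals with many trajectories, and Section VI discusses the results. No replicas are used. The letters $c,C$ denote positive constants which may change from line to line.

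\section{Localization of the string}

For two space-time points $P=(s,x)$ and $P'=(s',x')$, let ${\bf P}$ and ${\bf E}$ refer to the free string between them, a Brownian bridge with variance $T$ per unit time. For an attractive potential $W$ we write $\int W$ for $\int W(\tau,\phi(\tau))\,d\tau$ and set
\begin{equation}
\label{gibbs}
\Gamma_W(P,P')=T\log{\bf E}\,e^{\beta\int W}
=\max_Q\Bigl\{E_Q\!\int W-T{\cal S}(Q)\Bigr\}.
\end{equation}
Here ${\cal S}(Q)=E_Q\log(dQ/d{\bf P})\ge0$, and the maximum is attained by the Gibbs measure. We write $\Gamma_t$ when $W=V(z)$ and the ends lie on $\varphi$ at times $0$ and $t$.

Adding the same linear function to $\phi$ and $\varphi$ does not change the distribution of $z$. In Sections II--IV we may therefore take $\varphi$ to be a two-sided Brownian motion, and impose $z(0)=z(t)=0$.

{\it Marks.} Split $W=W_0+W_1$ with $W_1\ge0$, and place Poisson marks on the string with intensity $\beta W_1(\tau,\phi(\tau))$. The two ends also count as marks. A string with marks at times $\tau_i$ has the weight
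\[
{\bf P}(d\phi)\,e^{\beta\int W_0}\prod_i\beta W_1(\tau_i,\phi(\tau_i))\,d\tau_i ,
\]
which factorizes at every mark. Let $a\le b$, let $P$ be the last mark up to time $a$, and let $P'$ be the first mark from time $b$ on. For any event $A$ concerning the string between them,
\begin{equation}
\label{marks}
{\rm Prob}\bigl(A,\ \text{no marks in }(a,b)\,\big|\,P,P'\bigr)
=\frac{{\bf E}\,\bigl[1_A\,e^{\beta\int W_0}\bigr]}{{\bf E}\,\exp\bigl\{\beta\int W_0+\beta\int_a^bW_1\bigr\}}.
\end{equation}
Similarly, given the first mark after $a$ and the last mark before $b$, the string between them has the Gibbs distribution for the full potential $W$.

We will bound the probability of a gap between marks by filling it with a pinned configuration, and then couple two copies of the string. Both ideas are standard for pinning models \cite{Giac}. The task here is to make the estimate uniform as $T\to0$ and as $\epsilon\to0$ or $\infty$.

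{\it Units.} Measure lengths in units of $\ell_1$, times in units of $\ell_1^2/\theta$ and energies in units of $\theta$. Then $T+D=1$, and $u,\epsilon$ are replaced by $u\ell_1/\theta^2$ and $\epsilon/\ell_1$. Choose $\ell_1$ to solve $u\ell_1^4=6\theta^2(\ell_1^2+\epsilon^2)^{3/2}$. Considering the cases $\ell_1\ge\epsilon$ and $\ell_1\le\epsilon$ gives $\ell_1\le17\ell$. In the new units $\beta\ge1$ and $u=6(1+\epsilon^2)^{3/2}$.

Fix $R\ge2$. In this section $c$ and $C$ depend only on $R$. For a centered Gaussian variable $\zeta$ of variance at most one, and for all $z$,
\begin{equation}
\label{Vprop}
E\,V(\zeta)-V(R)\ge\frac6{\sqrt{2\pi}}>2,\qquad V(R)-V(z)\le6z^2.
\end{equation}
Indeed, $EV(\zeta)\ge6(1+\epsilon^2)/\sqrt{2\pi}$. With $y=\epsilon^{-2}$, the inequality $(1+y)^{3/2}e^{-2y}\le1$ gives $V(2)\le6\epsilon^2/\sqrt{2\pi}$, and also $|V'(z)|\le6|z|$ for $|z|\ge2$.

{\it Filling a gap.} Consider any string whose ends lie in the tube $|z|\le R$, on either side of time $0$. Subtract the constant $V(R)$ from the potential, and take
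\[
W_1=\max(V-V(R),0),\qquad W_0=\min(V-V(R),0).
\]
All marks then lie in the tube. Suppose that the gap containing time $0$ has its ends at times $s\in(a-1,a]$ and $s'\in[b,b+1)$, where $a\le0\le b$ are integers.

To bound the denominator of eq.~(\ref{marks}) we use a trial measure $Q$ in eq.~(\ref{gibbs}). Under $Q$ the values $z(a+1),\dots,z(b-1)$ are independent centered Gaussians of variance $T$, and $\phi$ is a free bridge in between. If $b-a\le1$ we take $Q={\bf P}$. Otherwise let $\Delta_i$ and $\delta\phi_i$ be the durations and increments of the successive pieces. The two extreme durations $\Delta_\pm$ lie in $[1,2]$ and the others equal one. Comparing the Gaussian densities of the grid values gives
\begin{equation}
\label{entropy}
{\cal S}(Q)\le\frac12\log\frac{\Delta_-\Delta_+}{s'-s}+\sum_i\frac{E_Q(\delta\phi_i)^2}{2T\Delta_i}
\le\frac{\beta}{2}\sum_iE_Q(\delta\phi_i)^2 .
\end{equation}
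Let $\omega_j$ be the oscillation of $\varphi$ on $[j,j+1]$. On the extreme pieces we use $W_0\ge-6z^2$. The denominator is then at least $e^{\beta S_{ab}}$, where
\begin{align}
S_{ab}&=\sum_{j=a+1}^{b-2}\xi_j-C\bigl(1+\omega_{a-1}^2+\omega_a^2+\omega_{b-1}^2+\omega_b^2\bigr),\\
\xi_j&=E_Q\int_j^{j+1}\bigl[V(z)-V(R)\bigr]d\tau-\frac12\bigl(\varphi(j+1)-\varphi(j)\bigr)^2-T .
\end{align}
The variable $\xi_j$ depends only on the increments of $\varphi$ in $[j,j+1]$, and not on $P,P'$. So the $\xi_j$ are independent and identically distributed. They have three further properties.

(i) After the disorder average, $z(j+r)$ is a centered Gaussian of variance $T[r^2+(1-r)^2]+r(1-r)\le1$. Eq.~(\ref{Vprop}) gives $\overline{\xi_j}\ge2-D/2-T\ge1$.

(ii) By the same equation, $\xi_j\ge-C(1+\omega_j^2)$.

(iii) We have $\overline{\xi_j^2}\le C$. For $\epsilon\ge1$ this follows from (ii) and $V-V(R)\le\lambda R^2/2\le C$. For $\epsilon\le1$ we have $u\le17$. Given $z(j)$ and $z(j+1)$, the disorder averaged $z$ is a standard bridge, so
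\[
\overline{E_Q\Bigl(\int_j^{j+1}V\Bigr)^2}\le
2u^2\iint_{0<r<r'<1}\frac{dr\,dr'}{2\pi\sqrt{r(r'-r)(1-r')}}=2u^2 .
\]

By (i)--(iii) and Taylor's formula, $\overline{e^{-2\kappa\xi_j}}\le1-2\kappa+C\kappa^2\le e^{-\kappa}$ for a small $\kappa=\kappa(R)\in(0,1)$. With $n=b-a+2$, and $\kappa$ small enough for the four terms $\omega^2$, this yields
\begin{equation}
\label{Sab}
\overline{e^{-2\kappa S_{ab}}}\le Ce^{-\kappa n}.
\end{equation}

Now take $A=\{|z(0)|>r\}$, and let $\Omega_{ab}$ be the oscillation of $\varphi$ on $[a-1,b+1]$. Under ${\bf P}$ the variable $z(0)$ is Gaussian, with variance at most $Tn/4$ and mean at most $R+\Omega_{ab}$ in absolute value. Since $W_0\le0$, the numerator of eq.~(\ref{marks}) is at most $\exp\{-2\beta(r-R-\Omega_{ab})_+^2/n\}$. The temperature is removed by the inequality $\min(1,e^{-\beta y})\le e^{-\kappa y}$, valid for all real $y$. Summing over the gaps, we get
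\begin{equation}
\label{Pi}
\bigl\langle1_{|z(0)|>r}\bigr\rangle\le\Pi_0(r)\equiv
\sum_{a\le0\le b}\exp\Bigl\{-\kappa S_{ab}-\frac{2\kappa}{n}(r-R-\Omega_{ab})_+^2\Bigr\}.
\end{equation}
The Cauchy--Schwarz inequality, eq.~(\ref{Sab}) and the Gaussian tail of $\Omega_{ab}$ give
\begin{equation}
\label{tail}
\overline{\Pi_0(r)}\le C\sum_{n\ge2}n\,e^{-cn-cr^2/n}\le Ce^{-cr}.
\end{equation}
Note that $\Pi_0$ does not depend on the ends of the string. The same bound at time $j$ will be denoted by $\Pi_j$.

{\it Thermodynamic limit.} Take two independent strings in the same $\varphi$, with possibly different ends, all lying in the tube at times outside $(-J,J)$. Suppose that they meet both in $[-J,0]$ and in $[0,J]$. Exchanging their parts between the first and the last meeting in $[-J,J]$ preserves their joint distribution. Indeed, the exchange preserves the total potential, and for free bridges it is the reflection of their difference between two zeros. So the total variation distance between the two distributions of $z(0)$ is at most the probability that one of the meetings fails.

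Condition on both strings at integer times. The unit pieces are then independent. If all four end values of a piece satisfy $|z|\le K$, the strings meet in it with probability at least some $\pi_K>0$. This number does not depend on $\varphi$, because the joint density with respect to free bridges is at least $e^{-2\beta V(0)}$. Markov's inequality bounds the probability that fewer than half of the pieces on one side are of this kind. Hence the distance is at most
\begin{equation}
\label{TV}
\frac{16}{J}\sum_{|j|\le J}\Pi_j(K)+2(1-\pi_K)^{J/2}.
\end{equation}
The average of this bound tends to zero as $J\to\infty$ and then $K\to\infty$. Therefore $\rho_t$ converges to a limit $\rho$, and by eq.~(\ref{tail}) so do all its moments. Taking $R=2$ and restoring the units, we obtain, with absolute constants,
\begin{equation}
\label{upper}
\rho(|z|>r\ell)\le Ce^{-cr},\qquad q\le C\ell^2,\qquad \int z^4d\rho\le C\ell^4 .
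\end{equation}
Finally, $\partial_u\overline{\Gamma_t}/t=u^{-1}\int Vd\rho_t$ is bounded by $1/(\epsilon\sqrt{2\pi})$ and has a positive limit. So the binding free energy $f(u)=\lim\overline{\Gamma_t}/t$ exists, is nonnegative, and is strictly increasing in $u$.

\section{Gaussian regime}

Define the cost of following the trajectory by ${\cal K}=\int Vd\rho-f$. By eq.~(\ref{gibbs}) it is the limit of $T\overline{\cal S}/t$ for the Gibbs measure. Using this measure as a trial measure for another potential $\widetilde V(z)$ gives
\begin{equation}
\label{var}
\liminf_{t\to\infty}\ \overline{\Gamma_t[\widetilde V]}/t\ \ge\ \int\widetilde V\,d\rho-{\cal K}.
\end{equation}
We make two choices of $\widetilde V$.

The first is $\widetilde V=-\mu z^2/2$. Expanding in sine modes with $k_j=\pi j/t$, one recovers the harmonic free energy of Ref.~\cite{Dots}:
\begin{equation}
\label{harm}
\frac1t\,\overline{\Gamma_t[\widetilde V]}
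=-\frac1t\sum_{j\ge1}\Bigl[\frac T2\log\Bigl(1+\frac{\mu}{k_j^2}\Bigr)+\frac D2\,\frac{\mu}{\mu+k_j^2}\Bigr]
\ \to\ -\frac12\vartheta\sqrt\mu .
\end{equation}
Thus ${\cal K}\ge\frac12\vartheta\sqrt\mu-\frac12\mu q$. The best $\mu$ gives the ``uncertainty relation''
\begin{equation}
\label{unc}
q\,{\cal K}\ge\vartheta^2/8 .
\end{equation}

The second choice is $\widetilde V(z)=a^2V(az)$, whose free energy is $a^2f$ by Brownian scaling. Eq.~(\ref{var}) says that $\int V(az)d\rho-{\cal K}/a^2$ is maximal at $a=1$. This is the virial identity
\begin{equation}
\label{virial}
2{\cal K}=-\int zV'(z)\,d\rho=\lambda\int z^2e^{-z^2/2\epsilon^2}d\rho\ \le\ \lambda q .
\end{equation}
Together with eq.~(\ref{unc}) it gives $q\ge q_G$.

For the opposite bound, note that $V(z)\ge V(0)-\lambda z^2/2$. By eq.~(\ref{harm}), $V(0)-f\le\frac12\vartheta\sqrt\lambda=\lambda q_G$. On the other hand, eq.~(\ref{virial}) gives, with $y=z^2/2\epsilon^2$,
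\[
V(0)-f=\lambda\epsilon^2\int\bigl(1-e^{-y}+ye^{-y}\bigr)d\rho
\ \ge\ \lambda q-\frac{3\lambda}{8\epsilon^2}\int z^4d\rho .
\]
If $u\epsilon\ge\theta^2$, then $\ell^2\le Cq_G$ and $\ell^2/\epsilon^2\le2\theta/\sqrt{u\epsilon}$. Using eq.~(\ref{upper}) we arrive at
\begin{equation}
\label{gauss}
q\ge q_G\quad\text{always},\qquad
q\le q_G\Bigl(1+\frac{C\theta}{\sqrt{u\epsilon}}\Bigr)\quad\text{for }u\epsilon\ge\theta^2 .
\end{equation}
Since $q_G=(\pi/8)^{1/4}\vartheta\sqrt{\epsilon^3/u}$, this accounts for the second term of $\ell^2$ in the lower bound (\ref{main}).

\section{Short range regime}

Eq.~(\ref{var}) with $\widetilde V=2V$ gives ${\cal K}\le f(2u)-2f(u)\le f(2u)$. By eq.~(\ref{unc}),
\begin{equation}
\label{qf}
q\ge\frac{\vartheta^2}{8f(2u)} .
\end{equation}
So we need an upper bound on $f$. The annealed bound $f\le u^2/(2T\theta)$ already contradicts eq.~(\ref{old}) at low temperature, but it diverges as $T\to0$. We now prove that $f\le Cu^2/\theta^2$. We use the length unit $\theta^2/u$, so that $\theta=u=1$.

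{\it Reduction to zero temperature.} For a time interval $I$ let
\[
G_W(I)=\sup_x\,T\log E_x\,e^{\beta\int_IW},
\]
where the string starts at $x$ and its other end is free. By the Markov property $G_W$ is subadditive in $I$. For $W\ge0$ and $n=s'-s\ge1$,
\begin{equation}
\label{GG}
\Gamma_W(P,P')\le G_W([s,s'])+\sup W+\frac T2\log n+\frac{(x'-x)^2}{2n}.
\end{equation}
This holds because on $[s,s'-1]$ the bridge has density at most $\sqrt n\,e^{\beta(x'-x)^2/2n}$ with respect to the string with a free end. In particular $f\le\overline{G_V([0,1])}$.

The Bou\'e--Dupuis formula \cite{BD} states that for a standard Brownian motion $w$ and a bounded measurable functional $F$,
\begin{equation}
\label{BD}
T\log E\,e^{\beta F(\sqrt Tw)}=\sup_\psi E\Bigl[F(\sqrt Tw+\psi)-\frac12\int\dot\psi^2\Bigr],
\end{equation}
where $\psi$ runs over adapted absolutely continuous processes starting at zero. We move the supremum inside the expectation. Since $B=\varphi-\sqrt Tw$ is a standard Brownian motion,
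\begin{equation}
\label{zeroT}
f\le E\,\sup_\psi\Bigl[\int_0^1V(\psi-B)\,d\tau-\frac12{\cal E}\Bigr],
\qquad{\cal E}=\int_0^1\dot\psi^2d\tau,
\end{equation}
where $\psi$ is now any function with ${\cal E}<\infty$. A related transfer of noise between the two lines appears in Ref.~\cite{BS2}.

{\it Bound on the supremum.} Local times along H\"older curves were bounded by Bass and Burdzy \cite{BB}. Here the curves have finite energy instead, and we give a direct dyadic argument.

Let $L_I(x)$ be the occupation density of $B$ during $I$. The oscillation of $B$ on $[0,1]$, the maximum of $L_{[0,1]}$, and its H\"older seminorm of order $2/5$ have finite moments of all orders \cite{BY}. Apply scaling and sum a high moment over all dyadic intervals. This gives a variable $X\ge1$, with all moments finite, such that for every dyadic $I\subset[0,1]$ of length $\Delta=2^{-n}$,
\begin{equation}
\label{X}
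\mathop{\rm osc}_I B\le X\Delta^{19/40},\qquad
L_I\le X,\qquad
|L_I(x)-L_I(y)|\le X\Delta^{11/40}|x-y|^{2/5}.
\end{equation}

Let $\psi_n$ be the step function which on each such $I$ equals the value of $\psi$ at its left end. The occupation density of $\psi_n-B$ is $\Lambda_n(y)=\sum_IL_I(\psi_n-y)$. Put $M_n=\sup_y\Lambda_n(y)$, so that $M_n\le X2^n$. We compare $\Lambda_n(y)$ with $\Lambda_{n-1}(y)$, writing both as sums over the intervals of length $\Delta$.

If $L_I(\psi_n-y)\ne0$, then $|\psi_n-B-y|\le X\Delta^{19/40}$ throughout $I$. The total time during which this inequality holds is at most $2X\Delta^{19/40}M_n$. The same applies to $\psi_{n-1}$. So the number of intervals contributing to either sum is at most
\[
{\cal N}=2X\Delta^{-21/40}(M_n+M_{n-1}).
\]
On each $I$ we have $|\psi_n-\psi_{n-1}|\le\sqrt{\Delta\,{\cal E}_I}$, with numbers ${\cal E}_I$ whose sum is at most ${\cal E}$. Eq.~(\ref{X}) and H\"older's inequality give
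\begin{equation}
M_n-M_{n-1}\le X\Delta^{19/40}{\cal N}^{4/5}{\cal E}^{1/5}
\le4X^2\,2^{-n/20}\,{\cal E}^{1/5}\max(M_n,M_{n-1})^{4/5}.
\end{equation}
Let $M_*$ be the maximum of $M_n$ over $n_0\le n\le n_1$. Summing over $n$ gives $M_*\le X2^{n_0}+CX^22^{-n_0/20}{\cal E}^{1/5}M_*^{4/5}$. By Young's inequality,
\[
M_*\le5X2^{n_0}+CX^{10}2^{-n_0/4}{\cal E}.
\]
Choose the smallest $n_0$ for which the coefficient of ${\cal E}$ is at most $1/2$. Then $2^{n_0}\le CX^{40}$, and $M_n\le CX^{41}+{\cal E}/2$ for all $n\ge n_0$. Since $\int V(y)dy=1$,
\[
\int_0^1V(\psi-B)\,d\tau=\lim_{n\to\infty}\int V(y)\Lambda_n(y)\,dy\le CX^{41}+\frac12{\cal E}.
\]
So the right side of eq.~(\ref{zeroT}) is bounded independently of $\epsilon$. Restoring the units and using eq.~(\ref{qf}), we get
\begin{equation}
\label{lower}
f\le C\,\frac{u^2}{\theta^2},\qquad q\ge c\,\frac{\theta^4}{u^2}.
\end{equation}
Eqs.~(\ref{upper}), (\ref{gauss}) and (\ref{lower}) prove eq.~(\ref{main}).

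{\it High temperature.} Return to the units $\theta=u=1$, and let $e(T,V)$ be the top of the spectrum of $\frac T2\partial_z^2+V$. Write the bridges as Brownian motions minus their chords, and apply eq.~(\ref{BD}) to $\Gamma_t$. Restrict $\psi$ to processes adapted to $\sqrt Tw-\varphi$ and average over $\varphi$. The result is the right side of eq.~(\ref{BD}) at unit temperature without disorder. Hence $f\ge e(1,V)$.

Jensen's inequality gives $\limsup\overline{\Gamma_t[\widetilde V]}/t\le e(T,\widetilde V)$. Take $\widetilde V=V+\eta g$ in eq.~(\ref{var}), with $g$ bounded and continuous. Then
\[
\eta\int g\,d\rho\le e(T,V+\eta g)-e(1,V).
\]
As $T\to1$ and $\epsilon\to0$ the quadratic forms converge in norm on $H^1({\mathbb R})$, so the right side tends to $e(1,\delta+\eta g)-e(1,\delta)$. The operator $\frac12\partial_z^2+\delta$ has the isolated top eigenfunction $e^{-|z|}$. Letting $\eta\to\pm0$ shows that $\rho\to e^{-2|z|}dz$. By eq.~(\ref{upper}) the second moment converges too. In the original units,
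\begin{equation}
\label{highT}
q=\frac{T^4}{2u^2}\bigl(1+o(1)\bigr)\qquad\text{as }\gamma T\to\infty,\quad u\epsilon/T^2\to0 .
\end{equation}

\section{Many stored trajectories}

We turn to the potential (\ref{many}), written as $W=V_h(z)+W_b$ with $V_h=(1+h)V$. Constants may now depend on all the fixed parameters, but not on $t$. Put $M=V_h(0)$, $f=f(u)$ and $f_h=f((1+h)u)>f$.

The Gibbs density is at most $e^{Cpt}$, so $\overline{\langle z^4(\tau)\rangle}\le t^C$. We can therefore fix $N$ so large that events of probability $O(t^{-N})$ contribute $o(1)$ to $q_t$. We call such events negligible and discard them. In particular we assume that
\begin{equation}
\label{mod}
|\varphi_\nu(s)-\varphi_\nu(s')|\le(1+|s-s'|)^{1/2}\log t\qquad\text{for all }\nu,s,s'.
\end{equation}

{\it A rough bound.} Let $d(\tau)=(1+\min(\tau,t-\tau))^{1/2}\log t$. Outside the convex region $|x|\le2d(\tau)$ we have $W\le Cp\,e^{-c\log^2t}$. Dropping this part of $W$ changes the Gibbs density by a factor $1+o(1)$. Use the remaining part as $W_1$, with $W_0=0$. Between two consecutive marks the string is a free bridge joining two points of the region. So $\phi(\tau)$ is conditionally Gaussian, with mean in the region and variance at most $T\min(\tau,t-\tau)$. For each $\tau$, up to a negligible event,
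\begin{equation}
\label{rough}
|\phi(\tau)|\le3d(\tau),\qquad|z(\tau)|\le4d(\tau).
\end{equation}

{\it Self-averaging for one trajectory.} Let $\varphi$ be a Brownian motion and fix $\eta>0$. We claim that for large $n$, with probability at least $1-e^{-cn^{1/3}}$,
\begin{equation}
\label{LLN}
|\Gamma_V(P,P')-(s'-s)f|\le\eta n,\qquad G_V([0,n])\le(f+\eta)n .
\end{equation}
The first inequality holds simultaneously for all $0\le s<s'\le n$ and all ends within distance $n^{2/3}$ of $\varphi$. The same statement holds for $V_h$ and $f_h$.

To prove this, let $0\le F\le Mn$ be a functional of the bridge, and let $\chi$ vanish at both ends. By the Cameron--Martin formula, the derivative of $T\log{\bf E}e^{\beta F(\phi+a\chi)}$ at $a=0$ is $\langle\int\dot\chi\,d\phi\rangle$. Under ${\bf P}$ this integral is a centered Gaussian of variance $T\|\dot\chi\|_2^2$, and the Gibbs measure has ${\cal S}\le\beta Mn$. The entropy inequality (\ref{gibbs}) then bounds the derivative by $\sqrt{2Mn}\,\|\dot\chi\|_2$. This applies to every shift of $F$, so
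\begin{equation}
\label{Lip}
\bigl|T\log{\bf E}e^{\beta F(\phi+\chi)}-T\log{\bf E}e^{\beta F(\phi)}\bigr|\le\sqrt{2Mn}\,\|\dot\chi\|_2 .
\end{equation}

This has two consequences. First, for ends lying on $\varphi$, $\Gamma_V$ is a Lipschitz function of $\varphi$ in the Cameron--Martin norm. By Gaussian concentration \cite{Led} it deviates from its mean by more than $y$ with probability at most $2e^{-y^2/4DMn}$. A union bound gives the first inequality of (\ref{LLN}) for such ends and integer $s,s'$.

Second, moving the ends by at most $r$ changes $\Gamma_V$ by at most
\[
2Mr+2\sqrt{Mnr}\le\eta n+C_\eta r .
\]
Indeed, eq.~(\ref{Lip}) allows us to replace the linear displacement of the bridge by one confined to time $r$ at each end. If $2r>s'-s$ the bound is trivial.

For general ends, condition the bridge on its values at $\lceil s\rceil$ and $\lfloor s'\rfloor$. The two discarded pieces contribute at most $2M$. Except with probability $e^{-cn^{1/3}}$, the oscillation of $\varphi$ is at most $n^{2/3}$. The two displacements are then Gaussian with mean $O(n^{2/3})$ and variance at most $T$, so ${\bf E}e^{\pm\beta C_\eta r}=e^{o(n)}$. Since $\eta$ is arbitrary, the first inequality follows.

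For the second, choose $R$ with $V(R)\le\eta$ and put $v(\tau)=\beta V(z)1_{|z|\le R}$. In the identity
\[
e^{\int_0^nv}=1+\int_0^nv+\iint_{s<s'}v(s)\,v(s')\,e^{\int_s^{s'}v}\,ds\,ds'
\]
condition on $\phi(s)$ and $\phi(s')$, and apply the first inequality. This gives $G_V\le(f+2\eta)n+2T\log(1+\beta Mn)$, and proves the claim.

A bridge restricted to $[0,t-1]$ has density at most $\sqrt t$ with respect to Brownian motion. So an event which involves a bounded number of the $\varphi_\nu$ on this interval, and has probability $e^{-t^c}$ for Brownian motions, remains negligible even after a polynomial union bound.

{\it The dilute region.} Let $\alpha<1/2$. Fix $\delta>0$ with $2\alpha+20\delta<1$, and put
\[
L=\lceil t^\delta\rceil,\qquad t_0=p^2L^{20}=o(t).
\]
Call $[t_0,t-t_0]$ the bulk. There each $\varphi_\nu(\tau)$ has density at most $C/\sqrt{t_0}$. The probability that more than $k$ trajectories lie in a given interval of length $2L^3$ at a given time is therefore at most $(CL^{-7})^{k+1}$. Choose $k$ large and independent of $t$, and use a union bound and eq.~(\ref{mod}). Up to a negligible event, every box of duration $L$ and width $L^3$ in the bulk meets at most $k$ trajectories. In particular $W\le C$ in the bulk.

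Put $\eta=(f_h-f)/5$. We show that, up to a negligible event,
\begin{equation}
\label{block}
G_{W_b}(I)\le(f+\eta)L
\end{equation}
for all intervals $I$ of length $L$ in the bulk with integer ends. Strings which move farther than $L^2$ contribute at most $e^{CL-cL^3}$ to the partition function. The others feel at most $k$ trajectories, up to an error $o(1)$. So it suffices to treat a fixed set of at most $k$ trajectories, and then take a union bound over these sets and over $I$.

Cut $I$ into pieces of a fixed length $l$. Let $G_\nu$ be the value of $G_V$ on a piece for trajectory $\nu$ alone. By eq.~(\ref{LLN}) and $G_\nu\le Ml$, we can choose $l$ so that
\[
1+\overline{\max_\nu G_\nu}\le(f+\eta/2)\,l .
\]
Call a piece clean if each trajectory oscillates in it by at most $K$ and all their initial distances exceed $6K$. In a clean piece, a string with a given starting point and oscillation at most $K$ can come within $K$ of only one trajectory. For large $K$ such a piece thus contributes at most $1+\max_\nu G_\nu$. Any other piece contributes at most $kMl$.

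The variables $\max_\nu G_\nu$ are bounded and independent from piece to piece. So are the indicators of a large oscillation, whose mean is small when $K$ is large. Hoeffding's inequality controls both sums up to probability $e^{-cL}$. It remains to bound the number $Y$ of pieces in which a given pair starts within $6K$. By the Markov property and the bound $C/\sqrt j$ on the return probability, $\overline{Y^i}\le i!\,(C\sqrt L)^i$ for all $i$. Hence $Y\le L^{3/4}$ except with probability $2e^{-cL^{1/4}}$. Subadditivity now gives eq.~(\ref{block}).

Let $P,P'$ be any points in the bulk, with $n=s'-s\ge L^2$, lying within $n^{2/3}$ of $\varphi_0$. Eqs.~(\ref{GG}), (\ref{mod}), (\ref{LLN}) and (\ref{block}) give
\begin{equation}
\label{compare}
\Gamma_{W_b}(P,P')\le(f+2\eta)n,\qquad\Gamma_{V_h}(P,P')\ge(f_h-\eta)n-C .
\end{equation}
Choose $R$ large, with $V_h(R)\le\eta$, and use the marks of $W_1=V_h(z)1_{|z|\le R}$. Then $W_0\le W_b+\eta$. Condition on $\phi(t_0)$ and $\phi(t-t_0)$, and regard these points as the ends of the string. By eq.~(\ref{rough}) they lie within $t_0^{2/3}$ of $\varphi_0$.

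Apply eq.~(\ref{marks}) to a gap with ends in $(a-1,a]$ and $[b,b+1)$. The potential in the denominator is at least $V_h$, except during at most two units of time. By eq.~(\ref{compare}) the probability of the gap is at most
\[
Ce^{\beta(f+3\eta)n-\beta(f_h-\eta)n}=Ce^{-\beta\eta n}.
\]
This applies to interior gaps with $n\ge L^2$, and to gaps with $n\ge t_0$ which reach an end. Summing over $a,b$, we find that, up to a negligible event, {\it every interval of length $L^2$ in $[2t_0,t-2t_0]$ contains a mark.}

Now fix $\tau\in[3t_0,t-3t_0]$. Condition on the first mark after $\tau-2L^2$ and the last mark before $\tau+2L^2$. Both lie in the tube, at time distance at least $L^2$ from $\tau$. Between them the Gibbs density is at most $e^{CL^2}$, with or without $W_b$. So in both cases $|z|\le L^3$ there, except with probability $e^{-cL^4}$.

The probability that another trajectory comes within $2L^3$ of $\varphi_0$ during this time is at most $CpL^3/\sqrt{t_0}=CL^{-7}$. This case contributes at most $C/L$ to $\overline{\langle z^2(\tau)\rangle}$. Otherwise, removing $W_b$ changes the conditional distribution by at most $e^{-cL^4}$ in total variation, and we are left with the one-trajectory problem.

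The bounds (\ref{Pi}) and (\ref{TV}) hold simultaneously for all ends in the tube, so they apply to these random ends. Therefore the distribution of $z(\tau)$ tends to $\rho^{(h)}$ and its second moment to $q^{(h)}$, uniformly in $\tau$. Using eq.~(\ref{rough}) for the remaining times, we obtain
\begin{equation}
\label{dilute}
\rho_t\to\rho^{(h)},\qquad q_t=q^{(h)}+o(1)+O\bigl(t_0^2\,t^{-1}\log^2t\bigr).
\end{equation}
The last term is $t^{4\alpha-1+40\delta+o(1)}$, and $\delta$ is arbitrarily small. For every $\alpha$, eq.~(\ref{rough}) also gives $q_t\le t^{1+o(1)}$. This proves the first halves of eqs.~(\ref{cap1}) and (\ref{cap2}), and the upper bound in the second half of eq.~(\ref{cap1}).

{\it The dense region.} Let $I$ be an interval whose length and whose distance from $\{0,t\}$ are both of order $t_1$. Suppose that $t_1$ and $A=p/\sqrt{t_1}$ both exceed a positive power of $t$. On $I$ the mean background potential is
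\[
\overline{W_b}(\tau,x)=\frac{pu}{\sqrt{2\pi}\,\sigma_\tau}\,e^{-x^2/2\sigma_\tau^2},
\qquad\sigma_\tau^2=\epsilon^2+D\tau(1-\tau/t),
\]
with $\sigma_\tau^2$ of order $t_1$. Thus $\overline{W_b}\le CA$, and
\begin{equation}
\label{well}
\overline{W_b}(\tau,0)-\overline{W_b}(\tau,x)\ge cA\min(1,x^2/t_1).
\end{equation}
At a given point $W_b$ is a sum of independent terms in $[0,M]$. By Bernstein's inequality it deviates from its mean by more than $A^{2/3}$ with probability at most $2e^{-cA^{1/3}}$. Take a union bound over a grid of polynomially small mesh in $|x|\le t$, and use the H\"older continuity of the trajectories. Up to a negligible event, $|W-\overline{W_b}|\le2A^{2/3}$ for all $\tau\in I$ and all $x$.

Condition on the string at the ends of $I$, where $|\phi|\le C\sqrt{t_1}\log t$ by eq.~(\ref{rough}). With probability at least $e^{-Ct_1}$, the free bridge stays in $[-1,1]$ on all of $I$ except for a time $\sqrt{t_1}$ at each end. By eq.~(\ref{gibbs}),
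\[
\Bigl\langle\int_IW\Bigr\rangle\ge\Gamma_W\ge\int_I\overline{W_b}(\tau,0)\,d\tau-o(At_1).
\]
Comparison with eq.~(\ref{well}) gives
\begin{equation}
\frac1{|I|}\int_Id\tau\,\overline{\bigl\langle\min(1,\phi^2/t_1)\bigr\rangle}\to0 .
\end{equation}
So the string stays near the center of the bundle of trajectories. But $\varphi_0(\tau)/\sqrt{t_1}$ is Gaussian with variance of order one. Hence, for $\tau$ uniform in $I$, the probability of $|z|\le r$ tends to zero for each fixed $r$, and
\begin{equation}
q_t\ge c\,t_1^2/t .
\end{equation}
For $1/4<\alpha\le1/2$ take $t_1=t^{2\alpha-\delta}$ and $I=[t_1,2t_1]$. For $\alpha>1/2$ take $t_1=t$ and $I=[\delta t,(1-\delta)t]$. Letting $\delta\to0$ completes the proof of eqs.~(\ref{cap1}) and (\ref{cap2}).

\section{Discussion}

For one stored trajectory, the results of Sections II--IV can be summarized as
\begin{equation}
\frac1m-1\ \asymp\
\begin{cases}
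\dfrac1{u^2}\Bigl(T+\dfrac1\gamma\Bigr)^4, & u\epsilon\le\Bigl(T+\dfrac1\gamma\Bigr)^2,\\[3mm]
\Bigl(T+\dfrac1\gamma\Bigr)\sqrt{\dfrac{\epsilon^3}u}, & u\epsilon\ge\Bigl(T+\dfrac1\gamma\Bigr)^2,
\end{cases}
\end{equation}
where $\asymp$ means equality up to absolute constant factors. There is a single crossover. The window $T\theta\ll u\epsilon\ll\theta^2$, which lies between the two limits of Ref.~\cite{Dots} at low temperature, belongs to the short range regime.

The estimate (\ref{old}) predicts that a contact attraction gives perfect retrieval as $T\to0$. In fact $q$ stays of order $1/(\gamma^4u^2)$. The reason is eq.~(\ref{unc}): even without thermal noise, following a Brownian trajectory within a distance $\sqrt q$ costs an elastic energy of order $D^2/q$ per unit length. In the replica calculation the wave functions are constructed separately in each orthant of the relative coordinates. Neighboring orthants in general carry different energies, so these pieces do not join into a continuous eigenfunction.

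Intersections do not prevent the storage of independent trajectories, and no repulsion between them is needed. An arbitrarily weak cue selects one trajectory out of $t^\alpha$ for every $\alpha<1/2$. The smaller exponent $1/4$ comes from the common boundary conditions. Near each end the trajectories form a dense bundle of duration about $p^2$, in which the string loses its target by a distance about $p$. This adds about $p^4/t$ to $q_t$, although it involves a vanishing fraction of the string.

We have not determined the numerical coefficient of $\theta^4/u^2$ at finite $\gamma T$, nor the precise behavior of $q_t$ at $p\sim t^{1/4}$ and of $\rho_t$ at $p\sim t^{1/2}$.

\end{document}
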